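\documentclass{amsart}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\hS}{\widehat S}
\newcommand{\hnu}{\widehat\nu}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\dist}{dist}
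\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\title{Minimax rates for the estimation of the varifold of a piecewise H\"older set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varifold, geometric inference, minimax rates, bounded Lipschitz distance.}
\subjclass[2020]{49Q15; 62G05; 62C20}

\begin{document}

\begin{abstract}
We study the estimation, in bounded Lipschitz distance, of the varifold of a piecewise ${\rm C}^{1,a}$ set of dimension $d$ in $\R^n$ from $N$ independent points drawn with a piecewise ${\rm C}^{0,b}$ density. Boricaud and Buet obtained the rate $N^{-c/(d+2c)}$, $c=\min(a,b)$. We obtain the rate $N^{-a/d}$, multiplied by $\ln N$ if $a=d=1$, without using any regularity of the density, and we prove that it is the minimax rate when $a(n-d)\geq1$. When $a(n-d)<1$ and $b>0$, we show that it can be beaten by a power of $N$, by means of rare tight clusters of sample points. In that regime we determine the minimax exponent for all hypersurfaces and whenever $n\geq2d$, hence for all curves and surfaces, provided that $b\geq\min(a,1/10)$.
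\end{abstract}

\maketitle

\section{Introduction}

A point cloud in $\R^n$ is commonly modelled as an i.i.d.\ sample $(X_1,\ldots,X_N)$ of a law $\mu=\theta\,\cH^d_{|S}$, where both the $d$--dimensional set $S$ and the density $\theta$ are unknown. The first order geometry of $S$ is encoded in its varifold $V_S=\cH^d_{|S}\otimes\delta_{T_xS}$, which still makes sense when $S$ has a boundary, corners or crossings. Boricaud and Buet \cite{BB} introduced a class $\cP$ of laws for which $S$ is ${\rm C}^{1,a}$ and $\theta$ is ${\rm C}^{0,b}$ away from a singular set of dimension at most $d-1$ (see Definition~\ref{dfnP}). Their main result \cite[Theorem 7.4]{BB} bounds the minimax risk for the bounded Lipschitz distance $\beta$:
\begin{equation}\label{eqBB}
\cR_N:=\inf_{\widehat V}\ \sup_{\mu\in\cP}\ \E\,\beta(\widehat V,V_S)\leq M N^{-\frac{\min(a,b)}{d+2\min(a,b)}} .
\end{equation}
They leave lower bounds open and, by analogy with tangent estimation on smooth manifolds \cite{AL}, they point to $N^{-a/d}$ as a rate to compare with. We show that this rate is attainable, we find when its exponent is optimal, and we identify the optimal one in the main remaining cases.

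\subsection{Minimax rates for the varifold structure}

We assume $1\leq d<n$ and write $k=n-d$. We allow $b=0$, meaning that $\theta$ is only bounded above and below. Upper bounds hold for all values of the constants that define $\cP$. Lower bounds require these constants to leave some room, see Remark~\ref{rkM}.

\subsubsection*{The rate $N^{-a/d}$.} Our first result improves \eqref{eqBB} for all values of the parameters.

\begin{theorem}\label{thmA}
Let $0<a\leq1$ and $0\leq b\leq1$.
\begin{enumerate}[$(i)$]
\item If $(a,d)\neq(1,1)$, then $\cR_N\leq MN^{-a/d}$. If moreover $ak\geq1$, then $\cR_N\asymp N^{-a/d}$.
\item If $a=d=1$, then $\cR_N\asymp N^{-1}\ln N$.
\item If $b=0$, then $\cR_N=N^{-a/d+o(1)}$ for all $a,d,n$.
\end{enumerate}
\end{theorem}

\subsubsection*{Faster rates when $ak<1$.} In this case we set
\[
\Delta=d(1-a)(1-ak),\qquad q_j=d(j+1)+ak(d-j)_+,\qquad \gamma_j=\frac{a\,q_j}{q_j-\Delta}\qquad(j\geq1),
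\]
\[
\gamma=\begin{cases}\dfrac{1+8a+2a^2}{6+9a-4a^2}&\text{if $n=2$ and $a>1/\sqrt2$,}\\[2mm] \gamma_{\min(d,k)}&\text{otherwise,}\end{cases}
\qquad\qquad
\gamma'=\begin{cases}\gamma&\text{if $k=1$ or $k\geq d$,}\\ \gamma_d&\text{if $2\leq k<d$.}\end{cases}
\]
Since $q_j$ increases with $j$, $q_j\geq2d$ and $0<\Delta\leq d(1-a)^2$, elementary computations give
\begin{equation}\label{eqGamma}
a<\gamma'\leq\gamma\leq\frac{2a}{1+2a-a^2}<\min\Big(1,\,2a,\,a+\frac1{10}\Big).
\end{equation}

\begin{theorem}\label{thmB}
Let $ak<1$ and $0<b\leq1$. Then
\[
M^{-1}N^{-\gamma/d}\leq\cR_N\leq M\big(N^{-\gamma'/d}+N^{-(a+b)/d}\big).
\]
In particular $\cR_N$ is smaller than $N^{-a/d}$ by a power of $N$, and
\[
\cR_N\asymp N^{-\gamma/d}\qquad\text{if $b\geq\gamma-a$ and either $k=1$ or $k\geq d$.}
\]
The condition $b\geq\gamma-a$ holds whenever $b\geq\min(a,1/10)$. In the single case $n=2$, $a=1/\sqrt2$, the upper bounds carry an extra factor $\ln N$.
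\end{theorem}

For instance, for surfaces in $\R^3$ the minimax rate is $N^{-1/2}$ if $a=b=1$ and $N^{-9/32}$ if $a=b=1/2$, where \eqref{eqBB} gives $N^{-1/4}$ and $N^{-1/6}$. We also confirm the expectation of \cite{BB} that $\cH^d_{|S}$ can be estimated faster than $V_S$, for every $a<1$ (Corollary~\ref{coroPilot}).

\subsubsection*{Origin of the exponents.} The following is only a guide to the proofs. The support of $V_S$ is the graph of an $a$--H\"older map into a Grassmannian of dimension $dk$, so its dimension can be as large as $D=\min(d/a,\,d+(1-a)dk)$. Reaching the precision $\epsilon$ then takes about $\epsilon^{-D}$ tangent planes, each known up to $\epsilon$. If $ak\geq1$, then $D=d/a$ and the whole sample is needed for $\epsilon=N^{-a/d}$. If $ak<1$, fewer planes suffice and we can ask for better ones. There are about $N(Nr^d)^d$ clusters of $d+1$ points with diameter $r\ll N^{-1/d}$, and each gives a plane up to $r^a$. This leads to $\gamma_d$. For hypersurfaces, the law of the normal can be recovered from close pairs alone, as in tomography, which leads to $\gamma_1$.

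\subsection{Comments and perspectives}

\subsubsection*{Earlier work.} For closed manifolds of class at least ${\rm C}^2$ with reach bounded below, tangent spaces are estimated in \cite{AL} and the volume measure in \cite{Div}, at rates that are optimal up to logarithms. Varifold-type measures of immersed manifolds are reconstructed in \cite{Tin}. The weights of \cite{BB} are used in \cite{EI} to estimate perimeters when normals are observed. We know of no improvement of \eqref{eqBB} in the class $\cP$, and of no lower bound for varifold estimation.

\subsubsection*{Borrowed ideas.} Choosing the smallest admissible set containing the data is classical in support estimation \cite{KT}. Close pairs of design points are used for variance estimation in \cite{RLTV,SGWH,ArL,DMRW}. Our multiscale bound follows \cite{Dud,NWB}, our nearest neighbour weights are of the type used in \cite{LPS}, and the moment identities for spectrograms are standard \cite{Coh}. The lower bounds combine Assouad's method \cite{Tsy} with moment matching, as in \cite{LNS,SGWH}. Priors that also perturb a rough sampling density appear in \cite{ArL}.

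\subsubsection*{Remaining questions.} When $ak<1$, our bounds do not match if $2\leq k<d$, which requires $n\geq5$, or if $0<b<\gamma-a$. Some condition on $b$ is needed for the rate $N^{-\gamma/d}$: by Proposition~\ref{propLow}, the minimax exponent tends to $a/d$ as $b\to0$. Our estimators use the parameters of $\cP$ and involve a minimisation over the class, so we make no claim of computational efficiency. We do not treat the localized distances of \cite{BB}.

\subsection{Organisation of the paper}
Section~\ref{secFrame} is preliminary. Sections~\ref{secPilot} and~\ref{secClusters} prove the upper bounds of Theorems~\ref{thmA} and~\ref{thmB} respectively. Section~\ref{secLow} proves all the lower bounds.

\section*{Notations}
\begin{itemize}
\item $k=n-d$, $m=dk$ and $h=N^{-1/d}$. We set $h_*=h$ if $d\geq2$ and $h_*=h\ln N$ if $d=1$.
\item $\nu=\cH^d_{|S}$, and $\omega_d$ is the volume of the unit ball of $\R^d$. A dyadic number is an integer power of $2$.
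\item $[\,\cdot\,]_a$ is the H\"older seminorm and $|G|$ is the Frobenius norm of a matrix $G$.
\item Planes are identified with their orthogonal projectors in $\R^{n\times n}$. For $G\in\R^{k\times d}$, $\Pi(G)$ is the graph of $G$ and $J(G)=\det(I+G^TG)^{1/2}$.
\item ${\rm BL}$ is the set of $1$--Lipschitz functions $f:\R^n\times\R^{n\times n}\to[-1,1]$. For a linear form $\Gamma$ we set $\|\Gamma\|=\sup_{f\in{\rm BL}}|\Gamma(f)|$, and $\beta(V,V')=\|V-V'\|$.
\end{itemize}

\section{Inference framework}\label{secFrame}

We recall the class of \cite[Definitions 6.2 and 6.5]{BB}. We then introduce the scale at which the sample determines a tangent plane near a given point.

\subsection{The regularity class}

\begin{definition}\label{dfnP}
Fix $C_0,C\geq1$, $0<R<1$ and $0<\theta_{min}\leq\theta_{max}$. A probability measure $\mu=\theta\,\cH^d_{|S}$ belongs to $\cP$ if the following hold.
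\begin{enumerate}[$(P_1)$]
\item $S$ is compact and $d$--rectifiable, $C_0^{-1}t^d\leq\nu(B(x,t))\leq C_0t^d$ for $x\in S$ and $t\leq\diam S$, and $\theta_{min}\leq\theta\leq\theta_{max}$.
\item There are two singular sets $\Sigma_S,\Sigma_\theta\subset S$. Each is a union of closed, possibly empty, sets $\Sigma_l$, $0\leq l\leq d-1$, with $C^{-1}t^l\leq\cH^l(\Sigma_l\cap B(x,t))\leq Ct^l$ for $x\in\Sigma_l$ and $t\leq R$.
\item If $x\in S$, $t\leq R$ and $\dist(x,\Sigma_S)\geq Ct$, then $S\cap B(x,t)$ is the graph, over an open subset of $x+T_xS$, of a map $u$ with $[Du]_a\leq C$.
\item If $x\in S$, $t\leq R$ and $\dist(x,\Sigma_\theta)\geq Ct$, then $[\theta]_b\leq C$ on $S\cap B(x,t)$. This is dropped if $b=0$.
\end{enumerate}
We denote by $\mathcal S$ the family of supports of the elements of $\cP$, and we fix a set $\Sigma_S$ for each $S\in\mathcal S$.
\end{definition}

\begin{remark}[Constants]\label{rkM}
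The letter $M$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on the parameters of $\cP$ and on fixed auxiliary choices, and $N$ is large. In the lower bounds we assume that $C_0$, $C$, $1/R$, $\theta_{max}$ and $1/\theta_{min}$ exceed a number depending on $d,n,a$. Without such an assumption $\cP$ could be empty.
\end{remark}

We use three consequences of the definition, where $A_0$ is a large constant.
\begin{enumerate}[$(F_1)$]
\item $\nu(\R^n)+\diam S\leq M$. Moreover $\nu(B(x,t))\leq Mt^d$ for all $x,t$, and $\nu(B(x,t))\geq t^d/M$ for $x\in S$, $t\leq1$.
\item Call a set \emph{thin} if, for each dyadic $t\leq1$, it meets at most $A_0t^{1-d}$ dyadic cubes of side $t$. A union of three singular sets is thin. The $t$--neighbourhood of a thin set has $\nu$--measure at most $Mt$.
\item If $x\in S$ and $A_0t\leq\min(1,\dist(x,\Sigma_S))$, there is a map $u$ on the disc of centre $x$ and radius $t$ in $x+T_xS$, with $u(x)=0$, $Du(x)=0$ and $[Du]_a\leq C$, whose graph is contained in $S$ and contains $S\cap B(x,t)$.
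\end{enumerate}
The first two follow from $\theta_{max}^{-1}\leq\nu(\R^n)\leq\theta_{min}^{-1}$ and packing arguments. For $(F_3)$, apply $(P_3)$ with radius $2t$ and take the largest disc centred at $x$ in the domain of $u$. Since $S$ is closed, the graph over this disc reaches $\partial B(x,2t)$. Since $|u(y)|\leq C|y-x|^{1+a}$ on the disc, its radius is at least $t$.

\subsection{A local sampling scale}

Let $c_0>0$ be a small constant. A \emph{$t$--simplex} is a set of $d+1$ sample points with diameter at most $t$ whose convex hull has $d$--volume at least $c_0t^d$. For $z\in\R^n$ we set
\[
\rho(z)=\min\big(1,\ \inf\{t+\dist(z,X)\ :\ t\geq h,\ X\text{ is a $t$--simplex}\}\big).
\]
This function is computed from the sample, is $1$--Lipschitz, and is at least $h$.

\begin{lemma}\label{lemRho}
For fixed $p\geq0$ and $A\geq1$:
\begin{enumerate}[$(i)$]
\item $\E\int\rho^p\,d\nu\leq Mh^p$ and $\Pb(\sup_S\rho>t)\leq MNe^{-Nt^d/M}$ for all $t>0$;
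\item $\displaystyle\E\sup_{\Sigma\text{ thin}}\nu\big\{x: A\rho(x)\geq\min(1,\dist(x,\Sigma))\big\}\leq Mh_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $x\in S$ and $2h\leq t\leq1$. By $(F_1)$, the points of $B(x,t/8)$ within $ct$ of a $(d-1)$--plane have measure at most $Mct^d$, which is less than $\nu(B(x,t/8))$ for small $c$. We can thus choose $y_0,\ldots,y_d\in S\cap B(x,t/8)$, each at distance at least $ct$ from the affine span of the previous ones. For small $c_0,c_1$, any sample points taken one in each ball $B(y_i,c_1t)$ form a $t/2$--simplex. Hence
\begin{equation}\label{eqEmpty}
\rho(x)>t\quad\Longrightarrow\quad\text{one of the balls $B(y_i,c_1t)$ contains no sample point.}
\end{equation}
So $\Pb(\rho(x)>t)\leq Me^{-Nt^d/M}$. Integration, and a union bound over an $h$--net of $S$, give $(i)$. The measure in $(ii)$ is at most $M\sup_S\rho$, which proves $(ii)$ for $d=1$.

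\smallskip\noindent{\bf Step 2.} Let $d\geq2$. The points where $A\rho\geq1$ or $\rho\leq4h$ contribute at most $Mh$. For a dyadic $t\in[2h,1]$, let $\mathcal N$ be a maximal $c_1t/2$--separated subset of $S$, and call $y\in\mathcal N$ empty if $B(y,c_1t/4)$ contains no sample point. Any $i$ given points of $\mathcal N$ are all empty with probability at most $e^{-iNt^d/M}$. Let $\mathcal N_\Sigma$ be the set of points of $\mathcal N$ within $(2A+2)t$ of $\Sigma$. By \eqref{eqEmpty}, if $t<\rho(x)\leq2t$ and $\dist(x,\Sigma)\leq A\rho(x)$, then $x$ is within $2t$ of an empty point of $\mathcal N_\Sigma$.

For dyadic $t'\in[t,1]$, the set $\mathcal N_\Sigma$ meets at most $M(t')^{1-d}$ dyadic cubes of side $t'$. Listing these cubes one generation after the other, we see that $\mathcal N_\Sigma$ takes at most $\exp(M\sum_{t'}(t')^{1-d})\leq\exp(Mt^{1-d})$ values as $\Sigma$ varies. The largest number $n_t$ of empty points in such a set therefore satisfies
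\[
\Pb(n_t\geq i)\leq\exp(Mt^{1-d}-iNt^d/M),\qquad\text{whence}\qquad\E\,n_t\leq Mt^{1-2d}/N .
\]
The scale $t$ contributes at most $Mt^d\,\E\,n_t\leq Mt^{1-d}/N$, and the sum over $t$ is at most $Mh$.
\end{proof}

\section{A least area estimator}\label{secPilot}

We estimate $S$ by a set of $\mathcal S$ of nearly least area passing through the sample. We compare the two varifolds up to an error of order $h^{2a}+h_*$. This is more than Theorem~\ref{thmA} needs, and it will be used in Section~\ref{secClusters}.

Fix a sequence in $\mathcal S$ which is dense for the sum of the Hausdorff distance and the difference of areas. Consider its terms $S'$ such that $\dist(X_i,S')<h^2$ for all $i$. Let $\hS$ be the first of them whose area is within $h$ of the infimum of their areas, and let $\hnu=\cH^d_{|\hS}$. Then
\begin{equation}\label{eqArea}
\hnu(\R^n)\leq\nu(\R^n)+h .
\end{equation}
With a large constant $A$, we set
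\[
\Sigma=\Sigma_S\cup\Sigma_\theta\cup\Sigma_{\hS},\qquad\Omega=\{z\in\R^n: A\rho(z)<\min(1,\dist(z,\Sigma))\}.
\]

\begin{lemma}\label{lemLocal}
Let $z\in\Omega\cap(S\cup\hS)$, let $T$ be the tangent plane at $z$ of one of the two sets containing $z$, and let $\rho=\rho(z)$. For each $S'\in\{S,\hS\}$ there is a map $u$ on the disc of centre $z$ and radius $4\rho$ in $z+T$, whose graph is contained in $S'$ and contains $S'\cap B(z,4\rho)$, such that
\[
|u|\leq M\rho^{1+a},\qquad|Du|\leq M\rho^a,\qquad[Du]_a\leq M .
\]
Moreover, $\int_\Omega\rho^p\,d\hnu\leq M\int\rho^p\,d\nu$ for each fixed $p\geq0$.
\end{lemma}

\begin{proof}
The ball $B(z,2\rho)$ contains a $t$--simplex with $h\leq t\leq2\rho$. Take a vertex $x\in S$ and a point $\hat x\in\hS$ within $h^2$ of it. For large $A$, $(F_3)$ applies at $x$ and at $\hat x$ with radius $10\rho$. Since $h^2\leq t^{1+a}$, all vertices lie within $Mt^{1+a}$ of both affine tangent planes. The lower bound on the volume then gives $|T_xS-T_{\hat x}\hS|\leq Mt^a$. So both graphs lie within $M\rho^{1+a}$ of $z+T$, and their tangent planes are within $M\rho^a$ of $T$. As $\rho<1/A$ is small, they can be written as graphs over $z+T$, with the stated bounds.

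In particular $\dist(z,S)\leq\rho/4$, so $\nu(B(z,\rho/2))\geq\rho^d/M$. On this ball $\rho/2\leq\rho(x)\leq2\rho$. Therefore
\[
\int_\Omega\rho^p\,d\hnu\leq M\iint\rho(x)^{p-d}\one_{|x-z|<\rho(x)}\,d\hnu(z)\,d\nu(x)\leq M\int\rho^p\,d\nu.\qedhere
\]
\end{proof}

For $z\in\hS\setminus\Sigma_{\hS}$ we choose, measurably in $z$, orthonormal coordinates $(x,y)\in\R^d\times\R^k$ centred at $z$ in which $T_z\hS=\R^d\times\{0\}$. We write $\Pi_z(G)$ for the graph of $G$ in these coordinates. If $z\in\Omega$, we let $u_z$ be the map describing $S$ in Lemma~\ref{lemLocal}. We fix the kernel $\eta_h(x)=h^{-d}\eta(|x|^2/h^2)^2$, where $\eta\geq0$ is smooth, supported in $(-1,1)$, and such that $\int_{\R^d}\eta_h=1$. We set
\[
\Gamma_z(f)=\int_{\R^d}\eta_h(x)\,\big[f(z,\Pi_z(Du_z(x)))-f(z,\Pi_z(0))\big]\,dx .
\]

\begin{proposition}\label{propPilot}
We have $\displaystyle\E\,\Big\|V_S-V_{\hS}-\int_\Omega\Gamma_z\,d\hnu(z)\Big\|\leq M(h^{2a}+h_*)$.
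\end{proposition}

\begin{proof}
Let $e(z)=\rho(z)^{2+2a}/h^2$. For either graph of Lemma~\ref{lemLocal},
\begin{equation}\label{eqFlat}
\int_{\R^d}\big|\eta_h((x,u(x)))\,J(Du(x))-\eta_h(x)\big|\,dx\leq Me(z),
\end{equation}
because $|(x,u)|^2=|x|^2+|u|^2$ and $J(Du)=1+O(|Du|^2)$. Let $F=\{x\in S:B(x,h)\not\subset\Omega\}$ and $\cE=h+\nu(F)+\int e\,d\nu$. On $F$ we have $3A\rho\geq\min(1,\dist(\cdot,\Sigma))$, so $\E\,\cE\leq M(h^{2a}+h_*)$ by Lemma~\ref{lemRho}.

Consider the measure $\pi=\eta_h(x-z)\one_\Omega(z)\,d\nu(x)\,d\hnu(z)$. Its first marginal has a density with respect to $\nu$ which is at most $M$, and which equals $1+O(e)$ outside $F$ by \eqref{eqFlat}. Its second marginal is $(1+O(e))\,\hnu_{|\Omega}$. By Lemma~\ref{lemLocal}, the marginals are thus within $M\cE$ of $\nu$ and $\hnu_{|\Omega}$ in total variation. They have the same mass, so \eqref{eqArea} gives $\hnu(\R^n\setminus\Omega)\leq M\cE$. Since $|x-z|\leq h$ on the support of $\pi$, we get, uniformly in $f\in{\rm BL}$,
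\[
V_S(f)-V_{\hS}(f)=\int\big[f(z,T_xS)-f(z,T_z\hS)\big]\,d\pi+O(\cE).
\]
By \eqref{eqFlat} again, the integral equals $\int_\Omega\Gamma_z(f)\,d\hnu+O(\cE)$.
\end{proof}

We have $\|\Gamma_z\|\leq M\rho(z)^a$, and $\Gamma_z(f)=0$ if $f$ does not depend on the plane. This gives the following, which contains the upper bounds of Theorem~\ref{thmA}.

\begin{corollary}\label{coroPilot}
For all $0\leq b\leq1$ and $\mu\in\cP$, we have $\E\,\beta(V_{\hS},V_S)\leq M(h^a+h_*)$ and $\E\,\beta(\hnu,\nu)\leq M(h^{2a}+h_*)$.
\end{corollary}

\section{Correction by tight clusters}\label{secClusters}

We now assume $ak<1$ and $b>0$, and we estimate the term $\int_\Omega\Gamma_z\,d\hnu$. Section~\ref{secAgg} reduces this to the construction of local kernels. These are built in Sections~\ref{secSimplex} to~\ref{secChord}, for $k\geq2$, for $k=1<d$ and for $k=d=1$.

Let $D=d+(1-a)m$, so that $aD=d-\Delta$. Let $\epsilon=h^{\gamma'}$, multiplied by $\ln N$ if $n=2$ and $a=1/\sqrt2$. Let $\ell$ be the dyadic number in $(h^a/2,h^a]$, and let $H=h\ln^2N$. By \eqref{eqGamma},
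\begin{equation}\label{eqRoom}
h/\epsilon,\quad\ell^2/\epsilon\quad\text{and}\quad\epsilon/\ell\quad\text{are bounded by a negative power of $N$.}
\end{equation}
Besides the sample used for $\hS$ and $\rho$, we use two independent Poisson processes $\mathbf Y,\mathbf Z$ of intensity $N\mu$. All three can be drawn from $5N$ observations, except with probability $Me^{-N/M}$, and the auxiliary randomness can be averaged out because $\beta$ is convex.

\subsection{From local kernels to a varifold estimator}\label{secAgg}

We use an orthonormal basis of compactly supported ${\rm C}^{d+2}$ wavelets on $\R^n\times\R^{n\times n}$, and the following standard facts \cite{Mey}. Every $f\in{\rm BL}$ is the sum over dyadic $s\leq1$ of functions $f_s=\sum_{\lambda\in\Lambda_s}c_\lambda\psi_\lambda$ with $|c_\lambda|\leq M$. Here the $\psi_\lambda$, $\lambda\in\Lambda_s$, are the functions $s\,\psi(\cdot/s-i)$, with $i$ in the integer lattice and $\psi$ in a finite list that includes the scaling function if $s=1$. The partial sums $\sum_{s\geq t}f_s$ are $M$--Lipschitz and uniformly within $Mt$ of $f$.

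Let $\hS_H=\{z\in\hS\setminus\Sigma_{\hS}:\rho(z)\leq H\}$. For $z\in\hS_H$, we write $M_z$ for any quantity of the form $M(\rho(z)/h)^M$. Thus $M_z\leq\ln^MN$, and $\E\int_\Omega M_z\,d\hnu\leq M$ by Lemmas~\ref{lemRho} and~\ref{lemLocal}. Let $w=M\rho(z)^a\geq\ell$ be the bound on $|Du|$ in Lemma~\ref{lemLocal}. Let $\chi$ be a smooth function on $\R^{k\times d}$, equal to $1$ for $|G|\leq1$ and to $0$ for $|G|\geq2$. For $\phi=f_s$ or $\phi=\psi_\lambda$ with $\lambda\in\Lambda_s$, we set
\[
\phi^z(G)=\chi(G/w)\,\big[\phi(z,\Pi_z(G))-\one_{s\geq\ell}\,\phi(z,\Pi_z(0))\big].
\]
For $s\leq\ell$, let $\cG_s$ be the set of functions $g$ supported in $\{|G|\leq2w\}$ with $\|D^ig\|_\infty\leq M_zs^{1-i}$ for $0\leq i\leq d+2$. An \emph{$s$--family} is a family in $\cG_s$ whose supports have diameter at most $M_zs$, at most $M_z$ of them meeting any given ball of radius $s$. Then $f_s^z\in\cG_s$ for $s<\ell$, the sum $\sum_{s\geq\ell}f_s^z$ is in $\cG_\ell$, the sum $\sum_{s\geq\epsilon}f^z_s$ is $M$--Lipschitz, and $(\psi_\lambda^z)_{\lambda\in\Lambda_s}$ is a $\min(s,\ell)$--family.

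A \emph{kernel of order $p$} is a function $K_g$ of $p$ points $(x_i,y_i)\in B(z,4h)$, linear in $g$, which vanishes unless all $|x_i|\leq3h$. When $z\in\Omega$, we view it as a function of $x_1,\ldots,x_p$ by putting $y_i=u_z(x_i)$, and we integrate it for Lebesgue measure. Its purpose is to estimate
\[
I_z(g)=\int\eta_h(x)\,g(Du_z(x))\,dx .
\]
We look for kernels $K^s$, indexed by dyadic $s\in[\epsilon,\ell]$, such that for all $z\in\hS_H\cap\Omega$:
\begin{enumerate}[$(K_1)$]
\item $\big|\int K^s_g\prod_i\phi_i(x_i)\big|\leq M_z\,s\prod_i\|\phi_i\|_\infty$ for $g\in\cG_s$ and bounded functions $\phi_i$;
\item $\big|\sum_s\big(\int K^s_{g_s}-I_z(g_s)\big)\big|\leq M_z\epsilon$ whenever $g_s\in\cG_s$ and $\sum_sg_s$ is $M$--Lipschitz;
\item $h^{dp}\sum_\lambda\int|K^s_{g_\lambda}|^2\leq M_zv_s$ for every $s$--family, where the numbers $\sigma_s=(h^ds^{-D}v_s)^{1/2}$ are deterministic and satisfy $\sum_s\sigma_s+\sigma_\ell\ln N\leq M\epsilon$.
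\end{enumerate}
We also allow $K^s$ to consist of two kernels of different orders. Each must then satisfy $(K_1)$ and $(K_3)$, and their integrals and the statistics below are added.

\begin{proposition}\label{propAgg}
If such kernels exist, then $\cR_{5N}\leq M(\epsilon+h^{a+b})$.
\end{proposition}

\begin{proof}
{\bf Step 1: the estimator.} For $z\in\hS_H$ let $R_z=\min(H,\dist(z,\mathbf Z))$ and
\[
W_z=\frac{(N\omega_dR_z^d)^p}{p!},\qquad U^s_z(g)=N^{-p}\sum K^s_g(Y_1,\ldots,Y_p),\qquad\widehat I^s_z(g)=W_z\,U_z^s(g),
\]
where the sum runs over $p$--tuples of distinct points of $\mathbf Y\cap B(z,4h)$. For a dyadic cube $Q\subset\R^n$ of side $\ell$, we set
\[
\hG_z(f)=\sum_{\epsilon\leq s\leq1}\Big(\widehat I_z^{\min(s,\ell)}(f_s^z)-f_s^z(0)\Big),\qquad\hG_Q=\int_{\hS_H\cap Q}\hG_z\,d\hnu(z),\qquad\widetilde V=V_{\hS}+\sum_Q\hG_Q\,\one_{\|\hG_Q\|\leq\epsilon\ell^{d-1}} .
\]
The estimator is a varifold $V_{S'}$, taken in a countable $\beta$--dense subset of $\{V_{S'}:S'\in\mathcal S\}$, that minimises $\|\widetilde V-V_{S'}\|$ up to $h$. Its loss is at most $\min(M,\,2\|\widetilde V-V_S\|+h)$.

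By Lemma~\ref{lemRho} we may assume $\sup_S\rho\leq H/2$. Then $\hS\cap\Omega\subset\hS_H$, since $\dist(z,S)\leq\rho(z)/4$ on $\hS\cap\Omega$. Call $Q$, and the points of $\hS_H\cap Q$, \emph{good} if $\dist(Q,\Sigma)\geq\ell$. Good points belong to $\Omega$ by \eqref{eqRoom}, and at most $M\ell^{1-d}$ cubes are not good. We write $\E'$ and $\Var'$ for moments conditional on the first sample.

\smallskip\noindent{\bf Step 2: bias.} Let $z$ be good and let $\bar z\in S$ be the point with coordinates $(0,u_z(0))$. Then $|R_z-R_{\bar z}|\leq MH^{1+a}$, and for $t<H$,
\[
\Pb(R_{\bar z}>t)=\exp\big(-N\theta(\bar z)\,\omega_dt^d\,(1+O(t^a+t^b))\big).
\]
Integrating this tail gives $\E'W_z=\theta(\bar z)^{-p}+O(\alpha)$ with $\alpha=h^b+h^a\ln^MN$, and $\E'W_z^2\leq M$. In the coordinate $x$, the measure $\mu$ has density $\theta J(Du_z)=\theta(\bar z)+O(\alpha)$ for $|x|\leq3h$. By the Mecke formula \cite{LP}, $\E'U^s_z(g)=\int K^s_g\,d\mu^{\otimes p}$. So $(K_1)$ gives
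\[
\E'\widehat I^s_z(g)=\int K^s_g+O(M_zs\alpha)\qquad\text{for }g\in\cG_s .
\]
We also have $\Gamma_z(f)=\sum_{s\geq\epsilon}(I_z(f_s^z)-f_s^z(0))+O(\epsilon)$. Grouping the scales $s\geq\ell$ and using $(K_2)$ and \eqref{eqRoom}, we obtain
\begin{equation}\label{eqBias}
\|\E'\hG_z-\Gamma_z\|\leq M_z(\epsilon+\ell\alpha)\leq M_z(\epsilon+h^{a+b}).
\end{equation}

\smallskip\noindent{\bf Step 3: fluctuations.} Let $n_z$ be the number of points of $\mathbf Y$ in $B(z,4h)$. It is a Poisson variable with bounded mean. The Cauchy--Schwarz inequality gives $|U_z^s(g)|^2\leq N^{-2p}n_z^p\sum|K^s_g|^2$, so by the Mecke formula
\[
\E'|U_z^s(g)|^2\leq N^{-p}\,\E'(n_z+p)^p\int|K^s_g|^2d\mu^{\otimes p}\leq Mh^{dp}\int|K_g^s|^2 .
\]
Let $z,z'$ be good points at distance $t\geq8h$. Truncating $R_z$ and $R_{z'}$ at $t/2$ makes the statistics at $z$ and $z'$ independent, and changes $W_z$ and $W_{z'}$ by at most $Me^{-t/(Mh)}$ in ${\rm L}^2$. As $\mathbf Y$ and $\mathbf Z$ are independent, the covariance of $W_zU_z$ and $W_{z'}U_{z'}$ is at most $Me^{-t/(Mh)}\|U_z\|_{{\rm L}^2}\|U_{z'}\|_{{\rm L}^2}$. This bound also holds for $t<8h$. By $(F_1)$ and $(K_3)$,
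\[
\sum_{Q\text{ good}}\ \sum_{\lambda\in\Lambda_s}\Var'\hG_Q(\psi_\lambda)\leq h^d\,v_{\min(s,\ell)}\int_\Omega M_z\,d\hnu .
\]

We count the nonzero terms. Let $s'=\min(s,\ell)$. The good points are covered by $M(s')^{-d}$ dyadic cubes of side at most $s'/M$. As $z$ ranges over the good points of one of them and $|G|\leq2w$, the planes $\Pi_z(G)$ stay in a ball of radius $M(s')^a$ of the Grassmannian, by $(F_3)$ and because $H\leq s'$. The Grassmannian has dimension $m$, so at most $M(s')^{(a-1)m}$ indices $\lambda$ are involved. There are thus at most $M(s')^{-D}$ nonzero terms. The Cauchy--Schwarz inequality and $(K_3)$ give
\begin{equation}\label{eqFluct}
\E'\sum_{Q\text{ good}}\|\hG_Q-\E'\hG_Q\|\leq M\sum_s\sum_{Q,\lambda}\big(\Var'\hG_Q(\psi_\lambda)\big)^{1/2}\leq M\epsilon\Big(\int_\Omega M_z\,d\hnu\Big)^{1/2}.
\end{equation}

\smallskip\noindent{\bf Step 4: truncation.} The cubes that are not good contribute at most $M\ell^{1-d}\epsilon\ell^{d-1}=M\epsilon$ to $\widetilde V$, and at most $M\ell H^a\leq M\epsilon$ to $\int_\Omega\Gamma_z\,d\hnu$. For a good cube, \eqref{eqBias} and \eqref{eqRoom} give $\|\E'\hG_Q\|\leq\ell^{d+1}\ln^MN\leq\epsilon\ell^{d-1}/2$. If such a cube is discarded, then $\|\E'\hG_Q\|\leq\|\hG_Q-\E'\hG_Q\|$, so discarding it does not increase the distance to $\E'\hG_Q$. We conclude with \eqref{eqBias}, \eqref{eqFluct} and Proposition~\ref{propPilot}.
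\end{proof}

The next three lemmas complete the proof of the upper bound in Theorem~\ref{thmB}. In their proofs we write $u=u_z$.

\subsection{Small simplices}\label{secSimplex}

\begin{lemma}
If $k\geq2$, there are kernels satisfying $(K_1)$ to $(K_3)$.
\end{lemma}

\begin{proof}
Here $\gamma'=\gamma_d$. Let $r=\epsilon^{1/a}$ and $B_i=B(re_i,r/(2d))$, where $(e_i)$ is the canonical basis of $\R^d$. For all $s$ we take the kernel of order $d+1$
\[
K_g=\eta_h(x_0)\prod_{i=1}^d\frac{\one_{B_i}(x_i-x_0)}{|B_i|}\ g(G),
\]
where $G$ is the slope of the affine map interpolating the $d+1$ points. Then $(K_1)$ is clear, and $(K_2)$ follows from $|G-Du(x_0)|\leq Mr^a$. The bound in $(K_3)$ holds with $v_s=s^2(h/r)^{d^2}$. Since $r^{q_d-\Delta}=h^{q_d}$, this gives $\sigma_s^2=\epsilon^2(s/\epsilon)^{2-D}$. We conclude because $D\geq1+k-ak>2$.
\end{proof}

\subsection{Close pairs on a hypersurface}

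The idea is that the local Fourier spectrum of $e^{i\kappa u}$ is concentrated near $\kappa\nabla u$. This spectrum is quadratic in $e^{i\kappa u}$, so pairs of points suffice to estimate it.

\begin{lemma}
If $k=1$ and $d\geq2$, there are kernels satisfying $(K_1)$ to $(K_3)$.
\end{lemma}

\begin{proof}
Here $\gamma'=\gamma_1$. Define $r=r_s$ by $r^a=\epsilon(s/\epsilon)^{1/3}$, so that $r\leq h$, and let $\kappa_0=r^{-1-a}$. Fix a real smooth $\phi$ supported in the unit ball with $\int\phi^2=1$, and a smooth probability density $\varpi$ supported in $[1,2]$. For $v\in\R^d$ let $\phi_v(x)=\eta_h(x)^{1/2}r^{-d/2}\phi((x-v)/r)$, so that $\int\phi_v^2\,dv=\eta_h$. We set
\[
\Psi(t)=\int\Big(\frac{t'}{2\pi}\Big)^de^{itt'}\varpi(t')\,dt',\qquad
K^s_g=\Big(\int\phi_v(x)\phi_v(x')\,dv\Big)\,\kappa_0^d\,{\rm Re}\int\Psi\big(\kappa_0(y-y'-G\cdot(x-x'))\big)\,g(G)\,dG .
\]

\noindent{\bf Step 1: $(K_1)$ and $(K_2)$.} Let $\mathcal F$ be the Fourier transform. For real bounded $\phi_1,\phi_2$, the integral $\int K_g^s\,\phi_1(x)\phi_2(x')$ is the real part of an average over $\kappa\in[\kappa_0,2\kappa_0]$ of
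\[
\iint g(G)\Big(\frac\kappa{2\pi}\Big)^d\mathcal F(\phi_v\phi_1e^{i\kappa u})(\kappa G)\ \overline{\mathcal F(\phi_v\phi_2e^{i\kappa u})(\kappa G)}\ dG\,dv .
\]
The Cauchy--Schwarz inequality and Plancherel's identity give $(K_1)$. Now take $\phi_1=\phi_2=1$, and let $P_v(G)\geq0$ be the factor multiplying $g(G)$. It vanishes unless $|v|\leq2h$. By Plancherel's identity,
\[
\int P_v=\int\phi_v^2,\qquad\int G\,P_v=\int\phi_v^2\,\nabla u,
\]
\[
\int|G-\nabla u(v)|^2P_v=\int\phi_v^2\,|\nabla u-\nabla u(v)|^2+\kappa^{-2}\int|\nabla\phi_v|^2\leq Mr^{2a}h^{-d}.
\]
Expanding $g$ at $\nabla u(v)$ with a second order remainder gives $|\int gP_v-\int\phi_v^2\,g(\nabla u)|\leq M_zr^{2a}s^{-1}h^{-d}$. Integration in $v$ yields $|\int K_g^s-I_z(g)|\leq M_zr^{2a}/s=M_z\epsilon(\epsilon/s)^{1/3}$, which proves $(K_2)$.

\smallskip\noindent{\bf Step 2: $(K_3)$.} Fix the two points, and write $\tau=\kappa_0s|x-x'|$ and $t(G)=\kappa_0(y-y'-G\cdot(x-x'))$. Since $\varpi$ vanishes near $0$, $\Psi$ has Schwartz antiderivatives of all orders. If $\tau\geq1$, we integrate by parts $d$ times in the direction $x-x'$. In all cases, for $g_\lambda$ in an $s$--family,
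\[
\Big|\int\Psi(t(G))\,g_\lambda(G)\,dG\Big|\leq M_zs^{d+1}(1+\tau)^{-d}\sup_{{\rm supp}\,g_\lambda}(1+|t|)^{-1}.
\]
Each slab $\{i\leq t(G)\leq i+1\}$ has width $s/\tau$, so it meets at most $M_z(h^a/s)^{d-1}(1+1/\tau)$ supports. Therefore
\[
\sum_\lambda|K_{g_\lambda}^s|^2\leq M_z\,h^{-2d}\,\one_{|x|\leq h}\ \kappa_0^{2d}s^{2d+2}(h^a/s)^{d-1}(1+1/\tau)(1+\tau)^{-2d}.
\]
As $d\geq2$, the last two factors have integral $M(\kappa_0s)^{-d}$ in $x'$. So we may take $v_s=s^3h^{d+a(d-1)}r_s^{-d(1+a)}$. Since $\epsilon^{(q_1-\Delta)/a}=h^{q_1}$, we find $\sigma_s^2=\epsilon^2(s/\epsilon)^{3-D-d(1+a)/(3a)}$. The exponent is less than $3-2-\frac43<0$.
\end{proof}

\subsection{Chords of a plane curve}\label{secChord}

\begin{lemma}\label{lemChord}
If $d=k=1$, there are kernels satisfying $(K_1)$ to $(K_3)$.
\end{lemma}

\begin{proof}
{\bf Step 1: pairs.} For two points with $0<t=x_1-x_0\leq h$, let
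$F_{01}=\eta_h\big(\frac{x_0+x_1}2\big)\,g\big(\frac{y_1-y_0}{t}\big)$.
This is the value of $\eta_h(x)g(G)$ at the mean of $(x,u'(x))$ over $[x_0,x_1]$. For $g\in\cG_s$, Taylor's formula and the inequality $t/h\leq t^a/s$ give
\begin{equation}\label{eqJensen}
\Big|F_{01}-\frac1t\int_{x_0}^{x_1}\eta_h\,g(u')\Big|\leq M_z\frac{t^{2a}}{sh}.
\end{equation}
Let $\Phi(t)=\int F_{01}\,dx_0$ with $x_1=x_0+t$, and $\bar\Phi(r)=2r^{-2}\int_0^rt\,\Phi(t)\,dt$. For $r\leq h$, the kernel $K_g=2tr^{-2}\one_{0<t<r}F_{01}$ satisfies $(K_1)$. Its integral is $\bar\Phi(r)=I_z(g)+O(M_zr^{2a}/s)$ by \eqref{eqJensen}. It satisfies the bound in $(K_3)$ with $v_s=s^2h/r$, that is, $\sigma_s^2=h^2s^a/r$.

\smallskip\noindent{\bf Step 2: triples.} For $x_0<x_1<x_2$ with $t=x_2-x_0<r$, let
\[
K'_g=\frac2{t^2}\Big(\frac{x_1-x_0}tF_{01}+\frac{x_2-x_1}tF_{12}-F_{02}\Big),
\]
and let $K'_g=0$ otherwise. By \eqref{eqJensen}, $|K_g'|\leq M_zt^{2a-2}/(sh)$. Moreover
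\[
\int K'_g=\int_0^r\frac2t\big(\bar\Phi(t)-\Phi(t)\big)\,dt=-\int_0^r\bar\Phi'=I_z(g)-\bar\Phi(r),
\]
so $K$ and $K'$ together have no bias. Suppose that $a>1/2$ and $r^{4a-1}=s^4/h$. Then $r\leq h$ and $r^a\leq s$. Hence $\int|K'_g|\leq M_zr^{2a}/s\leq M_zs$, and the left side of $(K_3)$ for $K'$ is at most $M_zh^2r^{4a-2}/s^2=M_zs^2h/r$, as for $K$.

\smallskip\noindent{\bf Step 3: choice of $r$.} If $a\leq1/\sqrt2$, let $s_*=h^\gamma$ and $r_*=s_*^{1/a}$. If $a>1/\sqrt2$, define $r_*$ and $s_*$ by
\begin{equation}\label{eqStar}
s_*^4=r_*^{4a-1}h,\qquad s_*^{2-a}r_*^2=h^3,\qquad\text{so that}\qquad r_*=h^{\frac{10+a}{6+9a-4a^2}} .
\end{equation}
In both cases $r_*^{2a}/s_*=h^\gamma$ and $h^2s_*^a/r_*=h^{2\gamma}$, while $r_*/h$ and $s_*/\ell$ are bounded by a negative power of $N$. With $r=r_*(s/s_*)^{1/\sqrt2}$, the kernel $K$ has bias at most $M_zh^\gamma(s/s_*)^{\sqrt2a-1}$, and $\sigma_s^2=h^{2\gamma}(s/s_*)^{a-1/\sqrt2}$.

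If $a\leq1/\sqrt2$, we make this choice for all $s$; note that $s\geq s_*$ and $r^a\leq s\leq h^a$. The sums over $s$ are geometric, or consist of at most $M\ln N$ equal terms if $a=1/\sqrt2$. If $a>1/\sqrt2$, we make this choice for $s\leq s_*$, where the sums are again geometric. For $s>s_*$ we use $K$ and $K'$ as in Step 2. Then $\sigma_s^2=h^{2\gamma}(s/s_*)^{a-4/(4a-1)}$, and the exponent is negative.
\end{proof}

\section{Minimax lower bounds}\label{secLow}

Apart from the case $a=d=1$, the lower bounds use closed manifolds without singular set. We start from a graph with many flat pieces that are well separated in $\R^n\times\R^{n\times n}$, and we perturb these pieces independently.

\subsection{A reduction scheme}

Fix a smooth closed $d$--manifold $S_0$ with $S_0\cap[-1,2]^n=[-1,2]^d\times\{0\}$. Let $u:\R^d\to\R^k$ and $\vartheta:\R^d\to[1,3/2]$ be such that $u$ and $\vartheta-1$ are supported in $(-1,2)^d$. Replacing the flat part of $S_0$ with the graph of $u$ gives a manifold $S_u$. We endow it with the density proportional to $\vartheta(x)$ on the graph and to $1$ elsewhere. In all our constructions $\|u\|_{{\rm C}^1}\to0$, while $[Du]_a$ and $[\vartheta]_b$ are bounded in terms of $d,n,a$. These laws therefore belong to $\cP$ under the assumption of Remark~\ref{rkM}. Unless stated otherwise, $\vartheta=1$.

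We use the following experiment. The \emph{design points} $x_i$ form a Poisson process of intensity $4N$ on $[-1,2]^d$. Each one is accepted with probability $\vartheta(x_i)J(Du(x_i))/2\in[1/2,4/5]$. We observe all design points, their acceptance marks, and $u(x_i)$ for the accepted ones. Adding an independent Poisson process of intensity $2N$ on the rest of $S_0$, we obtain a Poisson sample from the law above. It has at least $N$ points except with probability $e^{-N/M}$. So it is enough to prove lower bounds in this experiment.

\begin{lemma}\label{lemPlateau}
Fix $A\geq1$. Let $0<\ell\leq s$ be small, and let $g>0$ satisfy $g\leq M\ell^a$ and $g(s/\ell)^{1/k}\leq Ms^a$. There is a map $u_*$ supported in $(-1,2)^d$, with $[Du_*]_a\leq MA$ and $\|u_*\|_{{\rm C}^1}\leq MAs^a$, and there are $\asymp\ell^{-d}$ disjoint cubes $P\subset[0,1]^d$ of side $\ell$, called \emph{plateaus}, on which $Du_*$ is a constant $G_P$. Two distinct plateaus satisfy $\dist(P,P')\geq s$ or $|G_P-G_{P'}|\geq2Ag$.
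\end{lemma}

\begin{proof}
The order in which a Peano curve visits the cubes of a grid gives an injective map $\mathsf z:\N\to\Z^k$ with $\mathsf z(0)=0$ and $|\mathsf z(i)-\mathsf z(i')|\leq M|i-i'|^{1/k}$, see \cite{Mil}. Let $p=\lceil s/\ell\rceil$. Let $\phi:\R\to\R^k$ be continuous, $4p\ell$--periodic, equal to $2Ag\,\mathsf z(i)$ on $[2i\ell,(2i+1)\ell]$ for $0\leq i<p$, and affine on the remaining intervals. Its oscillation over a length $t$ is at most $MAg\min(t/\ell,(t/\ell)^{1/k},p^{1/k})$, which is at most $MAt^a$ by the assumptions on $g$. We take $u_*(x)=\sum_{i=1}^d\int_0^{x_i}\phi$, multiplied by a fixed cutoff equal to $1$ on $[0,1]^d$. The plateaus are the products of the above intervals of length $\ell$ and of their translates by periods.
\end{proof}

Let $\omega$ be uniform in $\{-1,1\}^{\cI}$, where each index $\iota\in\cI$ is attached to a plateau $P$. Given $\omega$, we draw $(u,\vartheta)$ at random, with $u=u_*$ outside the plateaus and $|Du-G_P|\leq Ag/2$ on $P$. In each construction this last bound holds once $A$ is a large constant. Let $\Pb_\omega$ be the resulting law of the observations, and let $\omega^\iota$ be $\omega$ with the sign $\omega_\iota$ reversed.

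\begin{lemma}\label{lemAssouad}
Let $\psi_\iota$, $\iota\in\cI$, be $M$--Lipschitz functions bounded by $Ms$ and vanishing outside $B(G_P,Ag)$, with disjoint supports for indices attached to the same plateau. Suppose that for some numbers $\delta>0$ and $c_\iota$,
\[
\sum_\iota\E\Big|\int_P\psi_\iota(Du)-c_\iota-\omega_\iota\delta\Big|\leq\frac{\delta|\cI|}8\qquad\text{and}\qquad\sum_\iota\E\,{\rm TV}(\Pb_\omega,\Pb_{\omega^\iota})\leq\frac{|\cI|}2 .
\]
Then every estimator has risk at least $\delta|\cI|/M$.
\end{lemma}

\begin{proof}
Let $f_\iota((x,y),\Pi(G))=(1-2\dist(x,P)/s)_+\,\psi_\iota(G)/J(G)$, extended by $0$ to the other planes. No two of these functions are nonzero at the same point, so every sum $\sum\pm f_\iota$ is bounded and $M$--Lipschitz. Hence $\sum_\iota|\widehat V(f_\iota)-V_{S_u}(f_\iota)|\leq M\beta(\widehat V,V_{S_u})$. By the separation of the plateaus, $V_{S_u}(f_\iota)=\int_P\psi_\iota(Du)+c_\iota'$ with $c'_\iota$ deterministic. Let $\hat\omega_\iota$ be the sign of $\widehat V(f_\iota)-c_\iota-c_\iota'$. We have $\Pb(\hat\omega_\iota\neq\omega_\iota)\geq\frac12(1-\E\,{\rm TV}(\Pb_\omega,\Pb_{\omega^\iota}))$, and therefore
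\[
\frac{\delta|\cI|}4\leq\delta\sum_\iota\Pb(\hat\omega_\iota\neq\omega_\iota)\leq M\,\E\,\beta(\widehat V,V_{S_u})+\frac{\delta|\cI|}8.\qedhere
\]
\end{proof}

We will bound ${\rm TV}$ by the Hellinger distance $\mathsf H$. Recall that $\mathsf H^2$ is convex, is subadditive over independent observations, and can only increase when more variables are revealed.

\subsection{The case $ak\geq1$}

\begin{proposition}
If $ak\geq1$, then $\cR_N\geq h^a/M$. If $d=1$, then $\cR_N\geq\ln N/(MN)$.
\end{proposition}

\begin{proof}
Take $\ell=h/8$ and $s=g=\ell^a$. Lemma~\ref{lemPlateau} applies because $1/k\leq a$. There is one index per plateau. If $\omega_P=1$, we add to $u_*$ the bump $\ell^{1+a}\phi((x-x_P)/\ell)$, where $x_P$ is the centre of $P$ and $\phi\neq0$ is smooth and supported in $(-\frac12,\frac12)^d$. Otherwise we add nothing. With
\begin{equation}\label{eqPsi}
\psi_P(G)=\min\big(|G-G_P|,\ (Ag-|G-G_P|)_+\big),
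\end{equation}
the first sum in Lemma~\ref{lemAssouad} vanishes for some $c_P=\delta\asymp\ell^{d+a}$. The total variation distances are at most $4N\ell^d\leq1/2$. This proves the first claim.

For the second, cut a unit circle into $i=\lceil4N/\ln N\rceil$ equal arcs. We compare an $N$--sample of the uniform law on the circle with an $N$--sample of the uniform law on the circle minus one open arc, chosen at random. All these laws are in $\cP$, the singular set being the two endpoints. The $\chi^2$ divergence of the mixture from the first law is at most $i^{-1}(1-1/i)^{-N}\to0$, while the masses of the varifolds differ by $2\pi/i$.
\end{proof}

\subsection{The case $ak<1$}

Let $j_0=\min(d,k)$. We first build a perturbation that changes the law of the gradient but cannot be seen with $j_0$ points. Let $\tau$ be uniform in the unit ball of the space $\mathcal T$ of polynomial maps $\R^d\to\R^k$ of degree at most $2$. Let $v_\tau=\chi_0\tau$, where $\chi_0$ is smooth, supported in $(-\frac14,\frac14)^d$, and equal to $1$ near $0$.

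\begin{lemma}\label{lemMatch}
For each $E\in\N$ there is a function $\sigma_1:\mathcal T\to[-\frac12,\frac12]$ such that:
\begin{enumerate}[$(i)$]
\item $\E[\sigma_1(\tau)F(\tau)\mid\tau(x_1),\ldots,\tau(x_i)]=0$ for all $0\leq i\leq j_0$, all points $x_1,\ldots,x_i$ and all polynomials $F$ of degree at most $E$;
\item the signed measure $\lambda$ on $\R^{k\times d}$ given by $\lambda(\psi)=\E\big[\sigma_1(\tau)\int_{[-1/2,1/2]^d}\psi(Dv_\tau)\big]$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form $\Lambda$ on $\mathcal T$ defines a bilinear form $(\alpha_1,\alpha_2)\mapsto\Lambda(\alpha_1\alpha_2)$ on affine maps $\alpha_1:\R^d\to\R$ and $\alpha_2:\R^d\to\R^k$. Let $\mathfrak p(\Lambda)$ be the sum of the squares of its minors of order $j_0+1$. If $\Lambda(\tau)$ depends only on the values of $\tau$ at $j_0$ points, the rank is at most $j_0$ and $\mathfrak p(\Lambda)=0$. If $\Lambda(\tau)=\langle\xi,D\tau(0)\rangle$ with $\xi$ of rank $j_0$, the bilinear form is $\alpha_1(0)\langle\xi,D\alpha_2\rangle+\langle\alpha_2(0),\xi\nabla\alpha_1\rangle$. It has rank $j_0+1$, so $\mathfrak p(\Lambda)>0$.

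Define $\sigma_1$ by $\mathcal F\sigma_1=c\,\mathfrak p^{E+1}|\mathcal F\phi|^2$, where $\phi\geq0$ is a smooth bump supported in the ball of radius $1/2$ of $\mathcal T$ and $c>0$ is small. Then $\sigma_1$ is real and supported in the unit ball. The function $\mathcal F(F\sigma_1)$ is a combination of derivatives of $\mathcal F\sigma_1$ of order at most $E$, so it vanishes on $\{\mathfrak p=0\}$. The image of $F\sigma_1\,d\tau$ under $\tau\mapsto(\tau(x_1),\ldots,\tau(x_i))$ thus has zero Fourier transform, which is $(i)$. Up to a positive factor, $\mathcal F\lambda(\xi)$ is the integral in $x$ of the value of $\mathcal F\sigma_1$ at the form $\tau\mapsto\langle\xi,Dv_\tau(x)\rangle$. The integrand is continuous and nonnegative, and it is positive at $x=0$ if $\xi$ is small and has rank $j_0$. This proves $(ii)$.
\end{proof}

\begin{proposition}\label{propLow}
Let $ak<1$ and $0\leq b\leq1$. Let $K\geq0$ be an integer with $2bK<\Delta$, and let $j=j_0+K$. Then, with $M$ depending also on $K$,
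\[
\cR_N\geq M^{-1}h^{(a+bK)\,q_j/(q_j-\Delta+2bK)}.
\]
\end{proposition}

Taking $K=0$ gives the lower bound of Theorem~\ref{thmB}, except when $n=2$ and $a>1/\sqrt2$. Taking $b=0$ and letting $K\to\infty$ completes the proof of Theorem~\ref{thmA}.

\begin{proof}
{\bf Step 1: scales.} Let $c>0$ be a small constant, on which $M$ does not depend in Steps 1 to 5. Define $r$ by $r^{2bK-\Delta}(r/h)^{q_j}=c$, and set
\[
s=r^a,\qquad L=2^{l_*}\asymp(h/r)^a\quad(l_*\in\N),\qquad g=Ls\asymp h^a,\qquad\ell=s\,(g/s^a)^k\asymp s^{1-ak}h^{ak}.
\]
By \eqref{eqGamma} we have $r\ll h\ll\ell\ll s$, and Lemma~\ref{lemPlateau} applies. With $n_0=(\ell/h)^d$, we compute $n_0L^{-m}\asymp r^{-\Delta}(r/h)^d$. Hence
\begin{equation}\label{eqCalib}
n_0L^{-m}\,r^{2bK}\,(r/h)^{dj}L^{-k(d-j)_+}\asymp c,\qquad\text{and in particular}\qquad n_0L^{-m}r^{2bK}\to\infty .
\end{equation}

\smallskip\noindent{\bf Step 2: a random background.} In each plateau $P$ we pack $\asymp n_0$ cubes of side $h$, the \emph{cells} of level $0$. The \emph{core} of a cell of level $l$ and side $t_l$ is the concentric cube of side $(1-\delta_l)t_l$, where $\delta_l=(l+2)^{-2}$. For $l<l_*$ we divide each core into $2^{kd}$ equal cells of level $l+1$. Thus $t_l\asymp2^{-kl}h$, and $t_{l_*}\gg r$ because $ak<1$. We cover at least half of each core of level $l_*$ with disjoint \emph{microcells} of side $r$ contained in it. The microcells cover a fixed proportion of $P$.

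Let $g_l=2^{-l}g$. For a cell $Q$ of level $l$ and centre $x_Q$, let $\chi_Q$ be a cutoff supported in the interior of $Q$, equal to $1$ on the core, with $|D^i\chi_Q|\leq M(\delta_lt_l)^{-i}$ for $i\leq2$. We set
\begin{equation}\label{eqBack}
u_0=u_*+\sum_Q\chi_Q(x)\big(y_Q+G_Q(x-x_Q)\big)
\end{equation}
with independent coefficients. The vector $y_Q$ is uniform in $[0,g_lt_l]^k$. The matrix $G_Q$ is uniform in $\{0,g_l/2\}^m$ if $l<l_*$, and uniform in $[0,s]^m$ if $l=l_*$. The terms of level $l$ have a gradient bounded by $Mg_l/\delta_l$, with H\"older seminorm at most $Mg_l\delta_l^{-2}t_l^{-a}\leq M(l+2)^42^{-l(1-ak)}$. So $|Du_0-Du_*|\leq Mg$ and $[Du_0-Du_*]_a\leq M$.

On a microcell, $u_0$ is affine. The sum of the $G_Q$ over its ancestors of levels $l,\ldots,l_*$ is uniform in $[0,g_l]^m$. In particular $(Du_0-G_P)/s$ is uniform in $[0,L]^m$. We call its integer part $\mathbf n\in\{0,\ldots,L-1\}^m$ the \emph{label} of the microcell.

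\smallskip\noindent{\bf Step 3: the signal.} Let $A'$ be a large integer constant. The indices are the pairs $\iota=(P,\mathbf n)$ where $\mathbf n$ is a label in $A'\Z^m$, and we put $\omega_{(P,\mathbf n)}=0$ for the other labels. On a microcell of centre $\bar x$ we set
\[
u=u_0+r^{1+a}v_\tau\Big(\frac{x-\bar x}r\Big),\qquad\vartheta=1+r^b\zeta\,\chi_1\Big(\frac{x-\bar x}r\Big).
\]
Here $0\leq\chi_1\leq1$ is smooth, supported in $(-\frac12,\frac12)^d$, and equal to $1$ on the support of $\chi_0$. Outside the microcells, $u=u_0$ and $\vartheta=1$. Given $u_0$, the pairs $(\tau,\zeta)$ of the various microcells are independent. Each has density $1+\omega_{(P,\mathbf n)}\sigma_1(\tau)\sigma_2(\zeta)$ with respect to the law for which $\tau$ is as in Lemma~\ref{lemMatch} and $\zeta$ is independent and uniform in $[0,\frac12]$. We take $E$ so large that $s^E\leq1/N$, and
\[
\sigma_2(\zeta)=(1+r^b\zeta)^{-j_0-1}\mathsf L_K(\zeta),
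\]
where $\mathsf L_K$ is the Legendre polynomial of degree $K$ on $[0,\frac12]$, with supremum norm $1$. (If $K=0$ one may take $\zeta=0$ instead, so that the sampling is uniform.) By Rodrigues' formula, for smooth $F$,
\begin{equation}\label{eqRod}
\E\big[\mathsf L_K(\zeta)F(r^b\zeta)\big]=c_K\,r^{bK}\,\E\big[\zeta^K(\tfrac12-\zeta)^KF^{(K)}(r^b\zeta)\big],\qquad c_K\neq0 .
\end{equation}
In particular $|\E\,\sigma_2|\asymp r^{bK}$.

The convolution $\bar\lambda$ of $\lambda$ with the uniform law on $[0,1]^m$ is not zero, since both Fourier transforms are analytic and nonzero. Fix a compactly supported Lipschitz function $\psi$ with $\bar\lambda(\psi)\,\E\,\sigma_2>0$, and let $\psi_\iota(G)=s\,\psi((G-G_P)/s-\mathbf n)$. If $A'$ is large, the supports are disjoint within a plateau, and the other indices do not affect the mean of $\int_P\psi_\iota(Du)$. Summing over the microcells gives
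\[
\E\Big[\int_P\psi_\iota(Du)\ \Big|\ \omega\Big]=c_\iota+\omega_\iota\delta,\qquad\delta\asymp\ell^dL^{-m}s\,r^{bK},\qquad\delta|\cI|\asymp r^{a+bK}.
\]
Given $\omega$, the cells $Q$ of level $0$ are independent, and $\sum_\iota|\int_Q\psi_\iota(Du)|\leq Msh^d$, the sum being over the indices of the plateau. The standard deviations of these $\int_P\psi_\iota(Du)$ thus add up to at most $M(L^mn_0)^{1/2}sh^d$, which is $o(L^m\delta)$ by \eqref{eqCalib}. This is the first condition of Lemma~\ref{lemAssouad}.

\smallskip\noindent{\bf Step 4: information in one microcell.} We condition on the design points. Call a cell \emph{private} if it contains design points and they all lie in one microcell. We reveal $(y_Q,G_Q)$ for all other cells, and $u_0(x_i)$ for all design points. Given the revealed coefficients, the observations outside the microcells do not depend on $\omega$, and those in distinct microcells are independent.

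Fix a microcell with design points $x_1,\ldots,x_p$, $p\geq1$. Its private ancestors are those of level at least $l$, for some $l\in\{0,\ldots,l_*+1\}$. Let $\mathsf D$ be its observations, and let $\Pb_0$, $\E_0$ refer to the conditional law when $\omega=0$. The likelihood ratio of $\mathsf D$ with respect to $\Pb_0$ is $1+\sum_\iota\omega_\iota Z_\iota\geq\frac12$, where
\[
Z_{(P,\mathbf n)}=\E_0\big[\one_{\{\text{label}=\mathbf n\}}\,Y\mid\mathsf D\big],\qquad Y=\E_0[\sigma_1\sigma_2\mid\mathsf D,u_0].
\]
So the microcell contributes to $\sum_\iota\mathsf H^2(\Pb_\omega,\Pb_{\omega^\iota})$ at most
\begin{equation}\label{eqOneCell}
M\sum_\iota\E_0Z_\iota^2\leq M\,\|Y\|_\infty^2\ \mathsf g,\qquad\mathsf g=\E_0\max_{\mathbf n}\Pb_0(\text{label}=\mathbf n\mid\mathsf D).
\end{equation}

We first bound $Y$. Let $\mathcal L(\tau,\zeta)\geq5^{-p}$ be the probability of the observed marks. It is a product of $p$ affine functions of $r^b\zeta$. Then $Y$ is the quotient of the conditional expectations of $\sigma_1\sigma_2\mathcal L$ and of $\mathcal L$, for the uniform law of $(\tau,\zeta)$, given the values of $\tau$ at the (rescaled) accepted points where $\chi_0\neq0$. Integrating first in $\zeta$ and using \eqref{eqRod} gives $|Y|\leq M^pr^{bK}$. Suppose now that $p\leq j$.
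\begin{itemize}
\item If $\chi_0\neq0$ at $j_0+1$ accepted points or more, then $(1+r^b\zeta)^{-j_0-1}\mathcal L$ is a polynomial in $\zeta$ of degree at most $p-j_0-1<K$. Hence $Y=0$.
\item Otherwise, Lemma~\ref{lemMatch}$(i)$ applies. By Taylor's formula for $J(Du_0+sDv_\tau)$, the function $\mathcal L$ is within $Ms^E$ of a polynomial of degree at most $E$ in $\tau$. Hence $|Y|\leq M/N$.
\end{itemize}

Next we show that
\begin{equation}\label{eqGuess}
\mathsf g\leq M2^p\,(2^l/L)^{k(d-p+1)_+}.
\end{equation}
We may assume $p\leq d$ and $l\leq l_*$. The number $\mathsf g$ is the best probability of guessing the label from $\mathsf D$. The marks take $2^p$ values, and $\tau$ is independent of $u_0$ under $\Pb_0$. So $\mathsf g$ is at most $2^p$ times the best probability of guessing the label from $(u_0(x_i))_{i\leq p}$. This last datum is equivalent to the pair formed by $u_0(x_1)$ and the restriction of $Du_0$ to the $(p-1)$--plane spanned by the $x_i-x_1$. The pair lies in a known set of volume at most $M(g_lt_l)^kg_l^{k(p-1)}$. The matrix $Du_0$ is uniform in a cube of side $g_l$. Given $Du_0$, the vector $u_0(x_1)$ has density at most $(g_lt_l)^{-k}$, thanks to the coefficient $y_Q$ of level $l$. So the density of the pair on the event $\{\text{label}=\mathbf n\}$ is at most $M(g_lt_l)^{-k}g_l^{-m}s^{k(d-p+1)}$. Integrating the maximum over $\mathbf n$ gives $M(s/g_l)^{k(d-p+1)}$, which proves \eqref{eqGuess}.

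\smallskip\noindent{\bf Step 5: summation.} If $l\geq1$, the ancestor of level $l-1$ contains a design point outside the microcell. The expected number of microcells of $P$ with given $(p,l)$ is therefore at most
\[
M\Big(\frac\ell r\Big)^d\,\frac{(4Nr^d)^p}{p!}\,2^{-kdl}\leq\frac{M^p}{p!}\,n_0\,(r/h)^{d(p-1)}\,2^{-kdl}.
\]
We insert the bounds of Step 4 into \eqref{eqOneCell}. The microcells with $p\leq j$ contribute $o(1)$. For $p\geq j+1\geq2$, the sum over $l$ converges geometrically. The sum over $p$ is then controlled by its first term, because $(r/h)^dL^k\leq1$. Summing over the $\asymp L^m$ indices of a plateau, we get from \eqref{eqCalib}
\[
\sum_\iota\mathsf H^2(\Pb_\omega,\Pb_{\omega^\iota})\leq Mn_0\,r^{2bK}(r/h)^{dj}L^{-k(d-j)_+}+o(1)\leq McL^m .
\]
For small $c$ this gives the second condition of Lemma~\ref{lemAssouad}, and the risk is at least $r^{a+bK}/M$.
\end{proof}

\subsection{Plane curves with $a>1/\sqrt2$}

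The last statement completes the proof of Theorem~\ref{thmB}.

\begin{proposition}
If $d=k=1$ and $1/\sqrt2<a<1$, then $\cR_N\geq h^\gamma/M$.
\end{proposition}

\begin{proof}
{\bf Step 1: construction.} Take $r_*,s_*$ from \eqref{eqStar} and let $X=h/r_*\to\infty$. With a small constant $c$, we set
\[
r=cr_*,\qquad g=s=s_*,\qquad\ell=s^{2-a}=hX^2,\qquad\text{so that}\qquad(r^a/s)^4=c^{4a}/X .
\]
Lemma~\ref{lemPlateau} applies, and there is one index per plateau. Choose $l_*$ with $4^{l_*}\asymp s/r^a$. We build nested cells as before, but now with $\delta_l=(2+\min(l,l_*-l))^{-2}$, each core of level $l<l_*$ being divided into $8$ cells. The microcells are the cores of level $l_*$, and $t_0$ is chosen so that they have length $r$. Thus $t_l\asymp8^{l_*-l}r$, $(r/t_0)^4\leq MX^{-3/2}$ and $t_0\leq h$.

Let $g_l=4^{-l}s\asymp4^{l_*-l}r^a$. We define $u_0$ by \eqref{eqBack}, where the pairs $(y_Q/(g_lt_l),G_Q/g_l)$ are independent with density $\phi^4$, for a fixed smooth compactly supported $\phi\geq0$ on $\R^2$. Then $|u_0'-u_*'|\leq Ms$, and $[u_0'-u_*']_a\leq M\sum_{i\geq0}(i+2)^4(4\cdot8^{-a})^i\leq M$ because $a>2/3$. Let $u=u_0+u_1$. If $\omega_P=-1$, then $u_1=0$ on $P$. If $\omega_P=1$, then $u_1=\pm r^{1+a}\chi_0((x-\bar x)/r)$ on each microcell of $P$, with independent uniform signs.

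We use the test function $\psi_P^2/s$, with $\psi_P$ as in \eqref{eqPsi}. As $u_0'$ is constant on microcells, its integral over $P$ is $s^{-1}\int_P|u_0'-G_P|^2+s^{-1}\int_P|u_1'|^2$. The second term equals $(1+\omega_P)\delta$ with $\delta\asymp\ell r^{2a}/s$. The first is independent of $\omega$, and its variance is at most $Ms^2\ell t_0\leq Mc^{-4a}\delta^2/X=o(\delta^2)$. So the first condition of Lemma~\ref{lemAssouad} holds, with $\delta|\cI|\asymp c^{2a}h^\gamma$.

\smallskip\noindent{\bf Step 2: symmetric shifts.} Adding an independent symmetric random vector of norm at most $v\leq M$ to a vector of density $\phi^4$ changes its law by $\mathsf H^2\leq Mv^4$. By convexity it is enough to check this for a shift with two opposite values. The density then changes by at most $e=Mv^2(\phi+v)^2$, and the integrand of $\mathsf H^2$ is at most $\min(e,e^2/\phi^4)\leq Mv^4$ on a bounded set.

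\smallskip\noindent{\bf Step 3: information in a plateau.} Replacing the acceptance probabilities with the constant $J(G_P)/2$ changes the law of the observations in $P$ by $\mathsf H^2\leq MN\ell s^2=o(1)$, since $s^2\leq h^{2a}\ll h$. So we may ignore the marks and reveal all the $u(x_i)$. The probability that a cell of level $l_*$ contains three design points is at most $M\ell N^3r^2=Mc^2$. We condition on a design for which this does not happen.

Consider the maximal cells among those containing one or two design points, and reveal the coefficients of all other cells. Only the observations in these maximal cells depend on $\omega_P$, and they are independent from one cell to another. In such a cell $Q$, of level $l$, let $y'+G'(x-x_Q)$ interpolate $u_1$ at the design points, with $G'=0$ if there is only one. Since $u_1=\chi_Qu_1$ on $Q$, the observations are a function of $(y_Q+y',G_Q+G')$. Let $t$ be the distance between the two points, or $t=t_l$ if there is one. After normalisation, the shift $(y',G')$ is symmetric and has norm at most $M(r^a/g_l)\min(1,r/t)$. By Step 2, the cell contributes at most $M(r^a/g_l)^4\min(1,r/t)^4$ to $\mathsf H^2$.

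We now average over the design. If $l\geq1$, the parent of $Q$ contains at least three design points, so these cells contribute at most
\[
M\sum_l\ell N^3t_l^2\,(r^a/g_l)^4\leq Mc^2\sum_{i\geq0}(64/256)^i\leq Mc^2 .
\]
The cells of level $0$ with two points contribute at most $M\ell N^2r/X=Mc$. Those with one point contribute at most $M\ell NX^{-5/2}=o(1)$. For small $c$, the second condition of Lemma~\ref{lemAssouad} follows.
\end{proof}

\end{document}
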